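\documentclass[10pt,a4paper,oneside]{amsproc}

\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sB}{\mathscr{B}}

\begin{document}

\title[Rational points on nonsingular threefolds]{An elementary proof of Datta's bound for nonsingular threefolds in $\PP^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a nonsingular threefold in $\PP^4$ of degree $d$ over $\Fq$, where $2 \le d \le q$, has at most $(d-1)q^3+(d-1)q^2+q+1$ rational points, and we recover the known necessary condition for equality. All the estimates come from counting roots of polynomials in one variable, and no pair $(d,q)$ needs separate treatment.
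\end{abstract}

\maketitle

\section{Introduction}

Let $\Fq$ be the field with $q$ elements, and let $\PP^m$ be projective $m$-space over its algebraic closure. We write $\X(\Fq)$ for the set of $\Fq$-rational points of a variety $\X$. This note concerns the case $m=4$ of the following problem.

\begin{question}
How large can $|\X(\Fq)|$ be when $\X \subset \PP^m$ is a nonsingular hypersurface of degree $d \ge 2$ over $\Fq$?
\end{question}

For odd $m \ge 3$, Homma and Kim \cite{HK} found an upper bound and classified the hypersurfaces attaining it. For even $m$ they made a conjecture.

\begin{conjecture}[Homma--Kim]
If $m = 2n \ge 4$, then
$$|\X(\Fq)| \le (1+q+\dots+q^{n-1})\big((d-1)q^n+1\big).$$
\end{conjecture}

For $m=4$ the conjectured bound is
$$\sB(d) := (d-1)q^3+(d-1)q^2+q+1.$$
Datta \cite[Theorem 4.8]{D} proved it for $2 \le d \le q$ and $(d,q) \ne (4,4)$. He also showed that equality forces some tangent hyperplane section to be a cone over a plane curve with $(d-1)q+1$ rational points and no $\Fq$-line. His proof rests on the Sziklai bound for plane curves, which Homma and Kim established in three papers ending with \cite{HK3}. It also uses their elementary bound \cite{ELE}, the equality case of Serre's bound \cite{S}, Geil's theorem on second weights \cite{G}, the classification of quadrics, and a B\'ezout estimate for the number of lines through a point of a surface.

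Tironi \cite{T} later proved the conjecture for $m=4$ and all $d$, and for all even $m \ge 6$ when $d \le q$. For threefolds with $d \le q$, his argument again uses the Sziklai bound and Datta's estimate for lines, with an additional analysis of $(d,q)=(4,4)$.

In Theorem \ref{main} we prove Datta's theorem, including the condition for equality and the pair $(4,4)$, without using any of these results. Like the earlier proofs, ours counts points on the planes through a line $\ell \subset \X$. The plain count \cite[Theorem 3.2]{HK} allows $(d-1)q$ points outside $\ell$ on each plane and gives $\sB(d)+(d-1)q$, which is too large by exactly the allowance of one plane. The new step is to show that if $|\X(\Fq)| \ge \sB(d)$, then one of the planes meets $\X$ in $\ell$ alone. This takes two applications of the pigeonhole principle.

Section \ref{prel} records two standard facts about nonsingular threefolds. Section \ref{two} treats zeros of polynomials in two variables, and Section \ref{mt} contains the proof of the theorem.

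\section{Preliminaries}\label{prel}

Throughout, $2 \le d \le q$ and $e := d-1$, so that $1 \le e \le q-1$. We fix a nonsingular threefold $\X = V(F) \subset \PP^4$, where $F$ is a form of degree $d$ over $\Fq$. Thus $F$ and its partial derivatives have no common zero in $\PP^4$. The tangent hyperplane at $P \in \X$ is denoted by $T_P(\X)$. Part (a) below is a case of \cite[Lemma 2.1]{HK}.

\begin{proposition}\label{basic}
\leavevmode
\begin{enumerate}
\item[(a)] $\X$ contains no plane.
\item[(b)] A line through $P \in \X$ that is not contained in $\X$ meets $\X$ in at most $e$ further points, and in at most $e-1$ further points if it lies in $T_P(\X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) If $\X$ contains the plane $V(z_1,z_2)$, then $F = z_1G_1+z_2G_2$ for forms $G_1,G_2$ of degree $e \ge 1$. The four forms $z_1,z_2,G_1,G_2$ have a common zero in $\PP^4$, and $\X$ is singular there.

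(b) The restriction of $F$ to the line is a nonzero binary form of degree $d$. It vanishes at $P$, and does so to order at least two if the line lies in $T_P(\X)$.
\end{proof}

\section{An upper bound on the number of zeros of a polynomial in two variables}\label{two}

For $f \in \Fq[x,y]$, let $N(f)$ be the number of zeros of $f$ in $\Fq^2$. Whenever we write $cL^e$, it is understood that $c \in \Fq^*$ and that $L \in \Fq[x,y]$ is a nonzero linear form.

Parts (a) and (b) of the next lemma are classical facts on generalized Reed--Muller codes \cite{DGM}, and inequality \eqref{foot} is a simple instance of the footprint bound \cite{GH}. We prove them directly.

\begin{lemma}\label{plane}
Let $f \in \Fq[x,y]$ be nonzero of degree at most $e$, and let $A$ be its homogeneous part of degree $e$.
\begin{enumerate}
\item[(a)] We have $N(f) \le eq$.
\item[(b)] If $N(f) = eq$, then $A$ has the form $cL^e$.
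\item[(c)] If $A = cL^e$ and $N(f) > (e-1)q$, then $f \in \Fq[L]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k$ be the degree of $f$ in $x$, let $g(y)$ be the coefficient of $x^k$, and let $j = \deg g$. The monomial $x^ky^j$ occurs in $f$, so $j+k \le e$. For all but at most $j$ values $b \in \Fq$ we have $g(b) \ne 0$, and then $f(x,b)$ has at most $k$ roots. Hence
\begin{equation}\label{foot}
N(f) \le jq+(q-j)k = (j+k)q-jk.
\end{equation}
This gives (a).

For (b), choose a zero of $f$ in $\Fq^2$. The restriction of $f$ to one of the $q+1$ lines over $\Fq$ through this point is the zero polynomial, since otherwise $N(f) \le 1+(q+1)(e-1) < eq$. After a linear change of variables we may therefore assume that $f$ has a factor $y-b$. This factor divides $g$, so $j \ge 1$. Now \eqref{foot} forces $k=0$ and $j=e$, whence $A = cy^e$.

For (c), we may assume that $L=y$. By \eqref{foot} we have $j+k=e$, so $x^ky^j$ occurs in $A = cy^e$. Thus $k=0$.
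\end{proof}

\section{Main result}\label{mt}

We first need a line on $\X$. The following count is Datta's \cite[Lemmas 4.2 and 4.3]{D}.

\begin{lemma}\label{line}
If $|\X(\Fq)| \ge \sB(d)$, then every $P \in \X(\Fq)$ lies on an $\Fq$-line contained in $\X$.
\end{lemma}

\begin{proof}
Of the $\Fq$-lines through $P$, there are $q^2+q+1$ in $T_P(\X)$ and $q^3$ others. If none is contained in $\X$, then Proposition \ref{basic}(b) gives
\[
|\X(\Fq)| \le 1+(e-1)(q^2+q+1)+eq^3 = \sB(d)-(q+1)(q+1-e) < \sB(d). \qedhere
\]
\end{proof}

Given an $\Fq$-line $\ell \subset \X$, choose coordinates $[x:y:z_1:z_2:z_3]$ over $\Fq$ with $\ell = V(z_1,z_2,z_3)$. Then
$$F = z_1A_1+z_2A_2+z_3A_3+(\text{terms of degree at least $2$ in } z_1,z_2,z_3),$$
where the $A_i \in \Fq[x,y]$ are forms of degree $e$. Along $\ell$ the gradient of $F$ is $(0,0,A_1,A_2,A_3)$. Since $\X$ is nonsingular,
\begin{equation}\label{smooth}
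A_1,\ A_2,\ A_3 \ \text{ have no common zero on } \ell.
\end{equation}
For a nonzero vector $v = (v_1,v_2,v_3) \in \Fq^3$, put
$$f_v := F(x,y,v), \qquad A_v := v_1A_1+v_2A_2+v_3A_3, \qquad \delta(v) := eq-N(f_v).$$
The polynomial $f_v \in \Fq[x,y]$ has degree at most $e$. Its homogeneous part of degree $e$ is $A_v$, which is linear in $v$.

The points $[x:y:v]$ form the complement of $\ell$ in a plane through $\ell$, and $f_v$ is the equation of $\X$ on this complement. So $f_v \ne 0$ by Proposition \ref{basic}(a), and $\delta(v) \ge 0$ by Lemma \ref{plane}(a). The plane, and hence $\delta(v)$, depends only on $[v] \in \PP^2(\Fq)$. Every rational point outside $\ell$ lies on exactly one of these planes, so
\begin{equation}\label{count}
|\X(\Fq)| = q+1+\sum_{[v] \in \PP^2(\Fq)} \big(eq-\delta(v)\big) = \sB(d)+eq-\sum_{[v] \in \PP^2(\Fq)} \delta(v).
\end{equation}

\begin{lemma}\label{cone}
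Let $u,w \in \Fq^3$ be linearly independent. Suppose that $A_w = 0$ and that
\begin{equation}\label{light}
\sum_{a \in \Fq} \delta(u+aw) < q.
\end{equation}
Then $A_u$ has the form $cL^e$, and the polynomial $G(x,y,s,t) := F(x,y,su+tw)$ lies in $\Fq[L,s,t]$. In particular, $f_w = G(x,y,0,1) \in \Fq[L]$.
\end{lemma}

\begin{proof}
We have $A_{u+aw} = A_u$ for every $a \in \Fq$. One of the $q$ terms in \eqref{light} is zero, so $A_u = cL^e$ by Lemma \ref{plane}(b). Every term is less than $q$, so $f_{u+aw} = G(x,y,1,a)$ lies in $\Fq[L]$ for every $a \in \Fq$, by Lemma \ref{plane}(c).

We may assume that $L=y$. For $i \ge 1$, the coefficient of $x^iy^j$ in $G$ is then a form in $s,t$ of degree $d-i-j<q$ that vanishes at the $q$ points $[1:a]$. It is therefore zero.
\end{proof}

\begin{theorem}\label{main}
Let $2 \le d \le q$. Every nonsingular threefold $\X \subset \PP^4$ of degree $d$ over $\Fq$ satisfies
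$$|\X(\Fq)| \le (d-1)q^3+(d-1)q^2+q+1.$$
If equality holds, then for every $P \in \X(\Fq)$ the section $\X \cap T_P(\X)$ is a cone with center $P$ over a plane curve $\cC$ of degree $d$ over $\Fq$. This curve contains no line, and $|\cC(\Fq)| = (d-1)q+1$.
\end{theorem}

\begin{proof}
Assume that $|\X(\Fq)| \ge \sB(d)$, and let $P \in \X(\Fq)$. By Lemma \ref{line} there is an $\Fq$-line $\ell$ with $P \in \ell \subset \X$. Take coordinates as above, with $P = [1:0:0:0:0]$. By \eqref{count},
\begin{equation}\label{budget}
\sum_{[v] \in \PP^2(\Fq)} \delta(v) \le eq \le (q-1)q.
\end{equation}

\emph{Step 1: There is a nonzero $w \in \Fq^3$ with $A_w=0$.} By \eqref{budget}, we have $\delta(v)=0$ for at least $2q+1$ of the $q^2+q+1$ points $[v]$. For each of them $A_v$ has the form $cL^e$, by Lemma \ref{plane}(b). Up to scalars there are only $q+1$ choices of $L$. Hence $A_v = \lambda A_{v'}$ for some $[v] \ne [v']$ and $\lambda \in \Fq$, and we take $w = v-\lambda v'$.

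\emph{Step 2: The bound.} The $q+1$ lines through $[w]$ partition $\PP^2(\Fq) \setminus \{[w]\}$ into sets of the form $\{[u+aw] \mid a \in \Fq\}$. By \eqref{budget}, at most $q-1$ of these sets violate \eqref{light}. So two of them, given by $u$ and $u'$ say, satisfy it. Let $L$ and $L'$ be the corresponding linear forms from Lemma \ref{cone}.

The vectors $u,u',w$ form a basis of $\Fq^3$, so each $A_i$ is a linear combination of $L^e$ and $(L')^e$. By \eqref{smooth}, the forms $L$ and $L'$ are not proportional. Therefore
$$f_w \in \Fq[L] \cap \Fq[L'] = \Fq.$$
Thus $f_w$ is a nonzero constant, and $\delta(w) = eq$. Now \eqref{budget} gives $\delta(v)=0$ for all $[v] \ne [w]$, and \eqref{count} gives $|\X(\Fq)| = \sB(d)$. This proves the bound.

\emph{Step 3: The tangent section.} The hyperplane $T_P(\X)$ has equation $\sum_i A_i(1,0)z_i = 0$. Extend $w$ to a basis $u,w$ of the solutions of this equation in $\Fq^3$. Then $T_P(\X)$ consists of the points $[x:y:su+tw]$, and $\X \cap T_P(\X)$ is defined by the nonzero form $G = F(x,y,su+tw)$ of degree $d$.

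By Step 2, the sum in \eqref{light} is zero, so Lemma \ref{cone} applies. As $A_u(1,0)=0$, the form $L$ is a multiple of $y$, and so $G \in \Fq[y,s,t]$. In other words, $\X \cap T_P(\X)$ is the cone with center $P$ over the plane curve $\cC$ defined by $G$. This curve contains no line because $\X$ contains no plane. Finally, counting the rational points of the cone in two ways gives
$$1+q\,|\cC(\Fq)| = |\ell(\Fq)|+N(f_w)+\sum_{a \in \Fq} N(f_{u+aw}) = q+1+eq^2.$$
Hence $|\cC(\Fq)| = eq+1$.
\end{proof}

\begin{remark}
The known extremal examples \cite{HK, D} are the parabolic quadric and, for $q=r^2$, the Hermitian threefold. They are given by
$$F = xz_1+yz_2+z_3^2 \qquad \text{and} \qquad F = x^rz_1+xz_1^r+y^rz_2+yz_2^r+z_3^{r+1}.$$
In both cases $w=(0,0,1)$ and $f_w=1$, while $N(f_v)=eq$ for $[v] \ne [w]$. So \eqref{count} confirms that they attain the bound.
\end{remark}

We end by recording the earlier ideas closest to the individual steps.

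\begin{remark}
The condition $A_w=0$ says that a plane is tangent to $\X$ all along $\ell$. On a cubic threefold, such lines are the lines of the second type of Clemens and Griffiths \cite{CG}. The interpolation that ends the proof of Lemma \ref{cone} is of the same kind as in the cone lemma of \cite[\S 2.3]{HK}. Geometrically, Step 2 intersects two conical hyperplane sections whose centers lie on $\ell$. Tironi \cite[Claim 1]{T} considers this configuration in his treatment of $(d,q)=(4,4)$.
\end{remark}

\end{document}
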